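\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\re}{{\mathbb R}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\qed}{{\hfill $\Box$}\medskip}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{Families with a universal measure and the converse of Poncelet-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
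\maketitle

\begin{abstract}
Avksentyev and Protasov proved that the circles doubly tangent to a cyclic have an invariant measure on every circle. We find all families with this property, in every dimension. A one-parameter family of spheres with a real envelope has an invariant measure on every circle, or obeys the closing theorem on every circle, if and only if it is a conic in the space of spheres. Apart from one planar case, the closing theorem for series of a single length already suffices. For ovals we prove a local converse of Poncelet's theorem: a smooth oval that has the porism of convex $n$-gons, for one $n$ and for the circles near one circle carrying such an $n$-gon, is an ellipse.

\smallskip

\begin{flushright}
\noindent \textbf{AMS 2020} {\em subject classification: 51N15, 53A04, 37E10}
\end{flushright}
\end{abstract}

\sect{1. Introduction}

An invariant measure explains a closing theorem by turning the closing process into a rotation. Avksentyev and Protasov~\cite{AP} discovered that, for the classical families of circles, one function on the plane supplies such a measure on all circles at once. We determine all families of circles and spheres for which this is possible. They turn out to be also the only families that obey a closing theorem on every circle.

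{\em Poncelet's theorem}~\cite{Pons} says that a polygon inscribed in a circle $\delta$ and circumscribed about a conic $\alpha$ can be moved so that it stays inscribed and circumscribed. When $\alpha$ is a circle, this is explained by the Jacobi--Bertrand density $1/\sqrt{|f|}$, where $f$ is the power with respect to $\alpha$.

{\em Emch's theorem}~\cite{E, BB} replaces the tangent lines by one of the two families of circles touching given circles $\alpha_0,\alpha_1$. If a series of $n$ such circles, each meeting the next one on $\delta$, closes up, then so does every such series. Steiner's porism and the zigzag theorem are special cases. Nilov~\cite{N} extended the theorem to circles doubly tangent to a {\em cyclic}, that is, to a curve $F=0$ with $F=\kappa|\bx|^4+|\bx|^2\ell(\bx)+Q(\bx)$, where $\ell$ is linear and $\deg Q\le 2$. Protasov~\cite{P} proved a closing principle in $\re^d$ which covers the spheres touching $d$ given spheres, and Avksentyev~\cite{A} announced a proof of it by an invariant measure. Our starting point is the following result.
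\smallskip

\noindent\textbf{Theorem of Avksentyev and Protasov}~\cite[Theorems 1 and $1'$]{AP}. {\em For a family of circles doubly tangent to a cyclic $F=0$, the density $1/\sqrt{|F|}$ is invariant on every circle $\delta$. For Emch's theorem $F=f_0f_1$, where $f_j$ is the power with respect to $\alpha_j$.}
\smallskip

Each of these families is a conic in the projective space of spheres (see~\cite{BB, C} for the plane). Are there any others? For a single circle $\delta$ there are many: Poncelet's porism holds for plenty of curves that are not conics~\cite{HMPS, HW}, although it fails for some simple algebraic ovals~\cite{CGM}. Conics have been characterized by related properties, such as the Poritsky property~\cite{G, AT} and the behaviour of compositions of two involutions of an oval~\cite{T}. We know of no earlier converse of the theorems above.

Theorem~\ref{th1} shows that there are no other families, even if the measure may be singular and may depend on $\delta$ arbitrarily. Theorem~\ref{th2} shows that any other family violates the closing theorem for series of every length $n\ge3$, with a reservation concerning families of lines. Theorem~\ref{th3} deals with the tangent lines of an oval and needs only a small open set of circles around it. The idea is to regard multipliers of closed series as obstructions, in the spirit of the Liv\v{s}ic theorem~\cite{KH}. We read them off from degenerate series, in which all but one or two of the circles nearly coincide.

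The results are stated in Section~2. In Section~3 we deduce Theorem~\ref{th1} from Theorem~\ref{th2}, which is proved in Section~4 for the plane and in Section~5 for higher dimensions. Sections~6 and~7 are devoted to ovals.

Throughout, $d\ge2$, ``smooth'' means $C^\infty$, and $V$ is the space of polynomials $g(\bx)=a|\bx|^2+\langle\bb,\bx\rangle+c$ on $\re^d$. We add the point $\infty$, put $g(\infty)=a$, and count hyperplanes as spheres. M\"obius transformations act linearly on $V$ and preserve the ratio of the values of two polynomials at a point. If two spheres $g=0$ and $\tilde g=0$ meet transversally, then the elements of $V$ vanishing on their intersection form the plane $\spn(g,\tilde g)$. A dot denotes the derivative in the parameter of a family.

\sect{2. The main result}

A {\em family} consists of the spheres $\omega_t=\{g_t=0\}$, where $g_t\in V$ depends smoothly on $t$ in an open interval $I$. Closed families correspond to periodic dependence. A point of $\omega_t$ is {\em characteristic} if $\dot g_t$ vanishes at it, and {\em regular} otherwise. The characteristic points sweep out the envelope. Let $D$ be the open set formed by the regular points of all the spheres. We always make the following assumption.
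\smallskip

\noindent\textbf{Assumption 1.} {\em For every $t$, the equations $g_t=0$ and $\dot g_t=0$ define two spheres that meet transversally. The polynomials $g_t$ do not all lie in a two-dimensional space.}
\smallskip

Thus the envelope is real and the family is not a pencil. In the plane each $\omega_t$ has two characteristic points; for a family of lines one of them is $\infty$.

We call a family {\em quadratic} if, up to scalar factors, all $g_t$ lie on a conic $\{Au^2+2Buv+Cv^2:\ u,v\in\re\}$ with linearly independent $A,B,C\in V$. In this case we put
$$
F=B^2-AC .
$$

Let $\delta\subset\re^d$ be a circle. A {\em link} is a triple $(t,\bx,\by)$ such that $\omega_t\cap\delta$ consists of two points $\bx\ne\by$, both regular on $\omega_t$. Varying $t$, we obtain a local diffeomorphism $\bx\mapsto\by$ of $\delta$, the {\em link map}.

\begin{defi}
An invariant measure on $\delta$ is a Borel measure on $\delta\cap D$ that is finite on compact sets, positive on arcs, and preserved by all link maps. A universal density is a positive continuous function $\rho$ on $D\cap\re^d$ such that $\rho(\bx)|d\bx|$ is an invariant measure on every circle.
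\end{defi}

\begin{defi}
A closed $n$-series on $\delta$, $n\ge3$, is a sequence of links $(t_k,\bx_k,\bx_{k+1})$, $k=1,\dots,n$, with distinct vertices $\bx_1,\dots,\bx_n$ and with $\bx_{n+1}=\bx_1$. The composition of its link maps is the return map, and the derivative $\mu$ of this map at $\bx_1$ is the multiplier. The series is poristic if the return map is the identity near $\bx_1$.
\end{defi}

\begin{theorem}\label{th1}
For a family of spheres in $\re^d$ the following are equivalent:

{\rm (a)} the family is quadratic;

{\rm (b)} it has a universal density;

{\rm (c)} every circle carries an invariant measure;

{\rm (d)} every closed series on every circle is poristic.

\noindent In this case the universal density is $1/\sqrt{F}$, and it is unique up to a constant factor.
\end{theorem}

The implications from (a) are essentially the known results of Section~1. The new part is the converse, which follows from a stronger statement.

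\begin{theorem}\label{th2}
Suppose a family is not quadratic, and let $n\ge3$. If $d=2$ and $n\ge4$, suppose in addition that there is no subinterval of $I$ whose circles all pass through one point. Then some circle carries a closed $n$-series with $|\mu|\ne1$.
\end{theorem}

By the implicit function theorem, such a series is isolated and survives small perturbations of $\delta$. So the closing theorem fails on an open set of circles. Let us look at some special cases.
\smallskip

\textbf{1. Circles touching two circles: Emch's theorem.} Let $\alpha_0,\alpha_1$ be non-tangent circles. Each of the two families touching them is quadratic~\cite{BB}. The polynomial $F$ has degree at most four and vanishes on $\alpha_0\cup\alpha_1$, so it is proportional to $f_0f_1$. We recover the density of~\cite{AP} and see that it is the only universal one.
\smallskip

\textbf{2. Circles doubly tangent to a curve: the converse of Nilov's theorem.} Suppose both characteristic points run along a curve $\Gamma$ with nonzero speed. If the closing theorem holds on every circle for a single length $n$, then the family is quadratic, and these points trace arcs of the cyclic $F=0$.
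\smallskip

\textbf{3. Equal circles: the converse of the zigzag theorem.} Take the circles of a fixed radius centered on a regular curve $\alpha$. Their polynomials lie in a three-dimensional space only if $\alpha$ lies on a circle or a line. Hence no other curve satisfies the zigzag theorem with all circles $\delta$.
\smallskip

The case set aside in Theorem~\ref{th2} is, up to inversion, that of the tangent lines of a curve. For an {\em oval}, i.e., a smooth closed convex curve of positive curvature, much more is true. Consider the circles that contain the oval strictly inside, and the Poncelet map on each of them. A {\em Poncelet $n$-gon} is an orbit of minimal period $n$. We say that the {\em porism of $n$-gons holds} on a set $\cU$ of such circles if, whenever a circle of $\cU$ carries one Poncelet $n$-gon, all its points are vertices of such $n$-gons.

\begin{theorem}\label{th3}
Let the porism of $n$-gons hold for an oval $\alpha$ on an open set $\cU$ of circles, and let some circle of $\cU$ carry a Poncelet $n$-gon. If this polygon is convex, or if $\alpha$ is analytic, then $\alpha$ is an ellipse.
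\end{theorem}

\begin{cor}\label{c1}
An oval that satisfies the porism of $n$-gons, for one $n\ge3$, on all circles around it is an ellipse. An analytic oval that satisfies Poncelet's theorem on some nonempty open set of circles around it is an ellipse.
\end{cor}

We leave three questions open. Is the additional hypothesis in Theorem~\ref{th2} needed? Does Theorem~\ref{th3} hold for star polygons and non-analytic ovals? For a family filling an annulus, as in Emch's theorem, is it enough to use the circles $\delta$ lying in that annulus?

\sect{3. Proof of the main theorem}

The first formula below is an analytic form of~\cite[Propositions 2 and 5]{AP}.

\begin{prop}\label{p1}
In oriented arc length on $\delta$, a link map has the derivative $d\by/d\bx=-\dot g_t(\by)/\dot g_t(\bx)$. Consequently, the multiplier of a closed series is
\begin{equation}\label{mult}
\mu=\prod_{k=1}^n\left(-\frac{\dot g_{t_{k-1}}(\bx_k)}{\dot g_{t_k}(\bx_k)}\right),\qquad t_0=t_n .
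\end{equation}
\end{prop}
{\tt Proof.} On $\delta$ the polynomial $g_t$ has the form $c_0+c_1\cos(\theta-\theta_0)$, where $\theta$ is the angle. So its derivatives along $\delta$ at the two zeros are nonzero and opposite. It remains to differentiate the identities $g_t(\bx)=g_t(\by)=0$ in $t$.
\qed

{\tt Proof of Theorem~\ref{th1}, assuming Theorem~\ref{th2}.} Let (a) hold. Near any finite set of spheres we may change the parameter and the scalar factor so that $g_t=A+2Bt+Ct^2$; a unimodular change of $(u,v)$ does not alter $F$. On $\omega_t$ we have
$$
\dot g_t^{\,2}=4\bigl(B^2+C(2Bt+Ct^2)\bigr)=4F .
$$
Hence $F>0$ on $D$, and $1/\sqrt F$ is a universal density by Proposition~\ref{p1}. This gives (b) and (c). A quadratic polynomial has opposite derivatives at its two roots, so every factor in~(\ref{mult}) equals $1$. The return map thus preserves the orientation and the measure and fixes $\bx_1$. It is therefore the identity, which gives (d).

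Clearly (b) implies (c). If a closed series has $|\mu|\ne1$, then the return map or its inverse takes a small arc around $\bx_1$ onto a strictly shorter subarc. This contradicts both (c) and (d). So each of (c), (d) implies (a), by Theorem~\ref{th2} with $n=3$.

Finally, let $\rho$ be any universal density. Any two finite regular points of $\omega_t$ are the ends of a link on a suitable circle. Hence $\rho\sqrt F$ takes a constant value $c(t)$ at these points. Two close spheres $\omega_s\ne\omega_t$ have a common point that does not lie on all spheres of the family. This point is regular on both, and it is finite except for at most one pair of spheres. So $c(s)=c(t)$ for all the other close pairs, and $c$ is constant.
\qed

\sect{4. Series of a given length in the plane}

To prove Theorem~\ref{th2}, we assume that
$$
\mbox{all closed $n$-series have $|\mu|=1$}\eqno{(H_n)}
$$
and show that the family is quadratic. Series with $|\mu|\ne1$ survive perturbations, so $(H_n)$ extends to the circles $\delta$ passing through $\infty$. Hence it is M\"obius invariant. Overlapping arcs determine the same conic, so a locally quadratic family is quadratic.

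We may also assume that {\em $g_t,\dot g_t,\ddot g_t$ are linearly independent for all $t$.} Indeed, they are independent on an open set, which is nonempty because the family is not a pencil. Suppose the family is quadratic on a component of this set. At an endpoint of the component lying in $I$, the curve $g_t$ is still a regular parametrization of the conic from one side, so the three polynomials are independent there too. Hence the component is the whole of $I$.

These remarks hold in every dimension. In the rest of this section $d=2$.

We recognize conics by the following lemma. Its equation, for curves in a projective plane, appears in Arnold and Tabachnikov~\cite{AT} as a form of the Poritsky property~\cite{G}. We include a short proof.

\begin{lemma}\label{l1}
Let $J\subset I$ be an interval and $\psi$ a smooth function on $J$. Suppose that for all $s\ne t$ in $J$ we have $g_t\notin\spn(g_s,\dot g_s)$ and
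$$
e^{-\psi(s)}\dot g_s+e^{-\psi(t)}\dot g_t\in\spn(g_s,g_t).
$$
Then the family is quadratic on $J$.
\end{lemma}
{\tt Proof.} Replacing $g_t$ by $e^{-\psi(t)}g_t$, we may take $\psi=0$. Fix $s$. For $t\ne s$ the image of $g_t$ in $V/\spn(g_s,\dot g_s)$ is nonzero, and its derivative is a multiple of it. So on each side of $s$ this image stays on one line. Letting $t\to s$, we see that this line contains the image of $\ddot g_s$. Thus
$$
g_t=u_0g_s+u_1\dot g_s+u_2\ddot g_s,\qquad u_2(t)\ne0\ \mbox{ for } t\ne s .
$$
In this three-dimensional space $\det(g_s,g_t,\dot g_s+\dot g_t)=0$ for all $s,t$. This identity and its derivative in $s$ read
$$
u_1\dot u_2-u_2\dot u_1=u_2,\qquad u_2\dot u_0-u_0\dot u_2=-u_1 .
$$
For $u=u_1/u_2$ and $v=u_0/u_2$ they give $\dot u=-1/u_2$ and $\dot v=u\dot u$. Hence $v-u^2/2$ is constant for $t>s$, which is the equation of a nondegenerate conic. Since $s$ is arbitrary, the lemma follows.
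\qed

Let $\bp^+(t),\bp^-(t)$ be the characteristic points of $\omega_t$. Differentiating $g_t(\bp)=\dot g_t(\bp)=0$ shows that $\dot\bp\ne0$ if and only if $\ddot g_t(\bp)\ne0$. We then call $\bp$ {\em moving}. At least one of the two points is moving, because $\ddot g_t\notin\spn(g_t,\dot g_t)$.

Let $\bp^+$ be moving at some parameter value, and let $J$ be a short interval around it. For $s,t\in J$ consider the equations $g_s=0$ and $(g_t-g_s)/(t-s)=0$, the latter read as $\dot g_s=0$ when $t=s$. They have two solutions $\bz^\pm(s,t)$, which are smooth in $(s,t)$ and satisfy $\bz^\pm(s,s)=\bp^\pm(s)$. They lie in disjoint open sets $U^\pm$, and we may assume that $\ddot g_\tau(\bx)\ne0$ for $\tau\in J$, $\bx\in U^+$. Therefore
\begin{equation}\label{two}
\mbox{for $\bx\in U^+$, the function $\tau\mapsto g_\tau(\bx)$ has at most two zeros in $J$,}
\end{equation}
counted with multiplicity. In particular $g_t(\bp^+(s))\ne0$ for $t\ne s$, which is the first hypothesis of Lemma~\ref{l1}. For $\bz=\bz^+(s,t)$ we can write $g_\tau(\bz)=(\tau-s)(\tau-t)\phi(\tau)$, where $\phi$ is smooth in $(\tau,s,t)$ and does not vanish. Hence
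$$
\lambda^+(s,t)=\log\left(-\frac{\dot g_s(\bz)}{\dot g_t(\bz)}\right)=\log\frac{\phi(s)}{\phi(t)}
$$
is a smooth antisymmetric function on $J\times J$. If $\bp^-$ is also moving, we arrange~(\ref{two}) on $U^-$ as well and define $\lambda^-$ in the same way.

The main step is a construction of closed series in which all circles but one nearly coincide.

\begin{prop}\label{p2}
Let both characteristic points be moving on $J$, let $s\ne t$ belong to $J$, and let $n\ge3$. For all small $\eta>0$ there is a closed $n$-series with parameters $t,\sigma_1,\dots,\sigma_{n-1}$ such that, as $\eta\to0$:

{\rm (i)} $\sigma_j-s=O(\eta)$ for all $j$, and $(\sigma_1-\sigma_{n-1})/\eta$ has a nonzero limit;

{\rm (ii)} the vertex between $t$ and $\sigma_1$ tends to $\bz^+(s,t)$, the vertex between $\sigma_{n-1}$ and $t$ tends to $\bz^-(s,t)$, and all other vertices tend to $\bp^+(s)$.
\end{prop}
{\tt Proof.} Put $s=0$. By a M\"obius transformation, make $\omega_0$ the $X$-axis of the $(X,Y)$-plane, with $\bp^+(0)$ at the origin and $\bp^-(0)=\infty$. The circle $\omega_t$ crosses this axis transversally at $\bz^\pm(0,t)=(z^\pm,0)$. The numbers $z^\pm$ are distinct, and they are finite and nonzero by~(\ref{two}).

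For $\tau$ near $0$ normalize
$$
g_\tau=a(\tau)(X^2+Y^2)+b(\tau)X+c(\tau)-Y .
$$
Then $a,b,c,\dot a,\dot c$ vanish at $0$, while $\dot b(0)\ne0$ and $\ddot c(0)\ne0$. After a change of parameter near $0$ and a homothety, we have $b=\tau$, $\,c=-\tau^2+O(\tau^3)$ and $a=O(\tau^2)$.

We look for $\delta$ in the form
$$
Y=\eta(X^2+Y^2)+\varepsilon,\qquad \varepsilon=\eta^{n-1}\nu ,
$$
with $\nu$ unknown. For bounded $X$, the arc of $\delta$ near the axis is the graph of a smooth function $Y(X,\eta,\varepsilon)=O(|\eta|X^2+|\varepsilon|)$. The value of $g_\tau$ on this arc is
\begin{equation}\label{G}
G(\tau,X)=\tau X-\tau^2-\eta X^2-\varepsilon+O\bigl(\tau^2X^2+|\tau|^3+|\eta|^3X^4+\varepsilon^2\bigr).
\end{equation}

Given numbers $w_1,\dots,w_n$, define objects $W_1,\dots,W_n$ as follows. For odd $i=2j+1$, $W_i$ is the point of the arc with $X=\eta^jw_i$. For even $i=2j$, $W_i$ is the circle $\omega_\tau$ with $\tau=\eta^jw_i$. The objects $W_i$ and $W_{i+1}$ are incident when the corresponding value of $G$ is zero. For odd $i$ the leading terms in~(\ref{G}) are $\tau X-\eta X^2$, and for even $i$ they are $\tau X-\tau^2$. In both cases they equal $\eta^iw_i(w_{i+1}-w_i)$, and all other terms except $\varepsilon$ are $O(\eta^{i+1})$. After division by $\eta^i$, the incidence conditions become
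\begin{equation}\label{sys}
\begin{aligned}
w_i(w_{i+1}-w_i)+O(\eta)&=0, \qquad 1\le i\le n-2,\\
w_{n-1}(w_n-w_{n-1})-\nu+O(\eta)&=0 .
\end{aligned}
\end{equation}
The left-hand sides are smooth in all variables, including at $\eta=0$.

Take two copies $w_1^\pm,\dots,w_{n-1}^\pm$ of the first $n-1$ unknowns, with common $w_n$ and $\nu$. Impose~(\ref{sys}) on each copy, and require that $W_1^\pm\in\omega_t$. This is a system of $2n$ equations in $2n$ unknowns. At $\eta=0$ it has the solution
$$
w_1^\pm=\dots=w_{n-1}^\pm=z^\pm,\qquad w_n=z^++z^-,\qquad \nu=z^+z^- .
$$
Its Jacobian matrix there is block triangular. The diagonal consists of the nonzero numbers $\partial_Xg_t(z^\pm,0)$ and $z^\pm$, and of one block in the unknowns $(w_n,\nu)$, with determinant $z^--z^+\ne0$. By the implicit function theorem, the solution persists for small $\eta$. We obtain a cyclic sequence
$$
\omega_t,\ W_1^+,\ \dots,\ W_{n-1}^+,\ W_n,\ W_{n-1}^-,\ \dots,\ W_1^-
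$$
of $n$ circles alternating with $n$ points of $\delta$, each incident to its neighbours.

The points are distinct. Indeed, the abscissas for different $i$ have different orders in $\eta$, and for the same $i$ they are asymptotic to the different multiples $z^\pm$ of one power of $\eta$. None of the circles equals $\delta$: we have $\delta\to\omega_0\ne\omega_t$, and $\delta=\omega_\tau$ with small $\tau$ would force $\tau=0$ and $\eta=0$. So each circle meets $\delta$ in exactly two points, and the circles are distinct. Each vertex lies in $U^+\cup U^-$ and on two different circles, so it is regular on both by~(\ref{two}). Thus we have a closed $n$-series. Property (ii) is clear, and (i) follows from $\sigma_1=\eta w_2^+$ and $\sigma_{n-1}=\eta w_2^-$.
\qed

\begin{prop}\label{p3}
If $(H_n)$ holds and both characteristic points are moving on $J$, then the family is quadratic on $J$.
\end{prop}
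{\tt Proof.} Apply~(\ref{mult}) and $(H_n)$ to the series of Proposition~\ref{p2}:
$$
\lambda^+(t,\sigma_1)+\sum_{j=1}^{n-2}\lambda^+(\sigma_j,\sigma_{j+1})+\lambda^-(\sigma_{n-1},t)=0 .
$$
Letting $\eta\to0$ gives $\lambda^+(s,t)=\lambda^-(s,t)$. Since $s\ne t$ are arbitrary, $\lambda^+$ and $\lambda^-$ are one function $\lambda$. Put $\beta(s)=\partial_1\lambda(s,s)$. By antisymmetry,
$$
\lambda(\sigma_j,\sigma_{j+1})=\beta(s)(\sigma_j-\sigma_{j+1})+O(\eta^2).
$$
The sum telescopes, and the same equation becomes
$$
(\sigma_1-\sigma_{n-1})\bigl(\beta(s)-\partial_1\lambda(s,t)\bigr)=O(\eta^2).
$$
By (i), $\partial_1\lambda(s,t)=\beta(s)$. Hence $\lambda(s,t)=\psi(s)-\psi(t)$, where $\dot\psi=\beta$. This means that $e^{-\psi(s)}\dot g_s+e^{-\psi(t)}\dot g_t$ vanishes at both points of $\omega_s\cap\omega_t$. So it lies in $\spn(g_s,g_t)$, and Lemma~\ref{l1} applies.
\qed

{\tt Proof of Theorem~\ref{th2} for $d=2$.} Let $I_2$ be the open set where both characteristic points are moving. On a component of $I_2$ the family is quadratic and spans a three-dimensional space $E$. Suppose this component has an endpoint in $I$. There $g,\dot g,\ddot g$ span $E$ and all vanish at a characteristic point $\bp$. Then $\bp$ lies on all circles of the component, so it is a non-moving characteristic point for them, a contradiction. Hence either $I_2=I$, and we are done, or $I_2$ is empty.

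In the latter case, $I$ is the disjoint union of the open sets where $\bp^+$ moves and where $\bp^-$ moves. So one of these points, say $\bp^-$, is constant. By hypothesis, this can happen only for $n=3$. Send $\bp^-$ to $\infty$. By~(\ref{two}), any three lines with distinct parameters $r,s,t$ in a short interval $J$ form a triangle, which is a closed $3$-series on its circumcircle. Therefore
$$
\lambda^+(r,s)+\lambda^+(s,t)+\lambda^+(t,r)=0 .
$$
Fixing $r$, we get $\lambda^+(s,t)=\psi(s)-\psi(t)$ with a smooth $\psi$. The polynomial $e^{-\psi(s)}\dot g_s+e^{-\psi(t)}\dot g_t$ vanishes at $\bz^+(s,t)$ and at $\infty$, and Lemma~\ref{l1} applies again.
\qed

\sect{5. Spheres in higher dimensions}

{\tt Proof of Theorem~\ref{th2} for $d\ge3$.} Assume $(H_n)$ and fix $t_0\in I$. The characteristic points of $\omega_{t_0}$ form a sphere of dimension $d-2\ge1$, on which $\ddot g_{t_0}$ does not vanish identically. Choose two of them where $\ddot g_{t_0}\ne0$, and send them to $0$ and $\infty$. After a rotation, $g_{t_0}$ and $\dot g_{t_0}$ span the same space as the coordinates $x_1,x_2$.

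Let $S_0$ be the $(x_1,x_2)$-plane. The family cuts on $S_0$ a family of circles with two moving characteristic points at $t_0$. The same holds on every two-dimensional sphere $S$ close to $S_0$, for all $t$ in a fixed interval $J\ni t_0$. A closed series of the family cut on $S$ is a closed series of the original family, with the same multiplier. By Section~4, the family cut on $S$ is quadratic on $J$.

Let $E$ be the span of the polynomials $g_t$, $t\in J$. We have shown that the restriction of $E$ to each such $S$ is three-dimensional. Suppose $E$ contains four independent polynomials. The determinant of their values at four points is a nonzero polynomial in these points. So it is nonzero at some quadruple arbitrarily close to a given non-concyclic quadruple in $S_0$. The two-dimensional sphere through this quadruple is close to $S_0$, and the restriction of $E$ to it has dimension four. This is a contradiction.

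Hence $\dim E=3$, and restriction to $S_0$ is injective on $E$. The family is therefore quadratic on $J$.
\qed

\sect{6. The converse of Poncelet's theorem for ovals}

Let $h$ be the support function of an oval $\alpha$. Put $\be_t=(\cos t,\sin t)$ and $g_t(\bx)=\langle\bx,\be_t\rangle-h(t)$. The line $\ell_t=\{g_t=0\}$, oriented by $\dot\be_t$, touches $\alpha$ at a point $\by_t$. Every point outside $\alpha$ has the form $\bx=\ell_t\cap\ell_{t'}$ with $t<t'<t+\pi$. Denote the two tangent lengths and the logarithm of their ratio by
$$
a(\bx)=|\bx-\by_t|=\dot g_t(\bx),\qquad b(\bx)=|\bx-\by_{t'}|=-\dot g_{t'}(\bx),\qquad \lambda=\log\frac ab .
$$
The function $\lambda$ tends to $0$ at infinity. It also tends to $0$ as $\bx$ approaches $\alpha$, because $a$ and $b$ are both asymptotic to $(t'-t)/2$ times the radius of curvature. So $\lambda$ is bounded. By~(\ref{mult}), the vertices of a poristic polygon satisfy
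\begin{equation}\label{ceva}
\lambda(\bx_1)+\dots+\lambda(\bx_n)=0 .
\end{equation}

Let $\delta$ be a circle around $\alpha$, with center $\bc$ and radius $R$. In terms of parameters, the Poncelet map is $T(t)=t'$, where $\bx=\ell_t\cap\ell_{t'}$ is the front end of the chord cut by $\delta$ on $\ell_t$. We have
$$
d\bx=\frac{b\,\dot\be_t\,dt'+a\,\dot\be_{t'}\,dt}{\sin(t'-t)},\qquad \langle\bx-\bc,\dot\be_t\rangle>0>\langle\bx-\bc,\dot\be_{t'}\rangle .
$$
Hence differentiation of $|\bx-\bc|^2=R^2$ gives
\begin{equation}\label{var}
dt'=K\,dt+L\,\varphi(\bx),\qquad \varphi(\bx)=R\,dR+\langle\bx-\bc,d\bc\rangle .
\end{equation}
Here $K$ and $L$ are positive analytic functions of $\bc,t,t'$ and of the values of $h,\dot h$ at $t,t'$. In particular $\partial_RT>0$.

Fix coprime integers $k,n$ with $0<k<n/2$. For given $\bc$ and $t$, there is exactly one radius $R=R(\bc,t)$ for which
$$
T^n(t)=t+2\pi k .
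$$
Indeed, when $R$ decreases until $\delta$ touches $\alpha$, the map $T$ acquires a fixed point, so $T^n(t)<t+2\pi$ in the limit. When $R\to\infty$, we have $T^n(t)\to t+n\pi>t+2\pi k$. By the implicit function theorem, $R(\bc,t)$ is smooth on $\re^2\times\re$, and it is analytic if $h$ is.

\begin{prop}\label{p4}
If $R(\bc,t)$ does not depend on $t$ for every $\bc\in\re^2$, then $\alpha$ is an ellipse.
\end{prop}
{\tt Proof.} Fix $s$ and put $\bp=\by_s$. Let $\delta_N$ be the circle with center $\bc_N=\bp-N\be_s$ and radius $R(\bc_N)$. On it $T^n(t)=t+2\pi k$ for all $t$.

First we show that $\delta_N\to\ell_s$ as $N\to\infty$, that is, the positive numbers $R(\bc_N)-N$ tend to $0$. Otherwise they exceed some $\varepsilon>0$ along a sequence. The discs then eventually contain every compact subset of the half-plane $g_s<\varepsilon$, and this half-plane contains $\ell_s$ and $\ell_{s+\pi}$. So $T(t_N)-t_N\to\pi$ whenever $t_N$ tends to $s$ modulo $\pi$. This gives $T^n(s)\to s+n\pi$, a contradiction.

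Now fix $t\in(s,s+\pi)$, and take the polygon on $\delta_N$ with a side on $\ell_t$. Three consecutive vertices tend to
$$
\bx=\ell_s\cap\ell_t,\qquad \infty,\qquad \bx'=\ell_{t+\pi}\cap\ell_s .
$$
The points $\bx,\bx'$ lie on different components of $\ell_s\setminus\{\bp\}$. Passing to a subsequence, assume that every vertex tends to $\infty$ or to a point of $\ell_s$. We claim that all the remaining vertices tend to $\bp$ or to $\infty$.

Consider the measure $m=|d\bx|/b(\bx)$ on $\delta_N$. By Proposition~\ref{p1}, the Poncelet map multiplies it by the factor $e^{\lambda}$, which is bounded above and below independently of $N$. The $n$ arcs into which the vertices divide $\delta_N$ are permuted transitively by this map. So their masses are comparable, uniformly in $N$. The total mass tends to infinity, since $b(\bx)=|\bx-\bp|$ on one half of $\ell_s$. Hence the mass of each of the $n$ arcs tends to infinity. If two vertices had limits on the same component of $\ell_s\setminus\{\bp\}$, the short arc between them would have bounded mass. This proves the claim.

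Passing to the limit in~(\ref{ceva}), we get $\lambda(\bx)+\lambda(\bx')=0$. With $u=|\bx-\by_t|$ and $v=|\bx'-\by_{t+\pi}|$, this reads
\begin{equation}\label{uv}
\frac{|\bx-\bp|}{|\bx'-\bp|}=\frac uv .
\end{equation}
Now keep $t$ fixed and let $s$ vary in $(t-\pi,t)$. We have $\bx=\by_t-u\dot\be_t$ and $\bx'=\by_{t+\pi}-v\dot\be_t$. Differentiating $g_s(\bx)=g_s(\bx')=0$ in $s$ gives $\dot u/\dot v=-|\bx-\bp|/|\bx'-\bp|$. By~(\ref{uv}), the product $uv$ is constant.

This is Apollonius' property of the tangents to an ellipse. In suitable affine coordinates the lines $\ell_s$ join the points $(u,1)$ and $(1/u,-1)$, so they touch the unit circle. Thus the arc of $\alpha$ between any two parallel tangents lies on an ellipse. These arcs overlap, so $\alpha$ is an ellipse.
\qed

\sect{7. Convex polygons and analyticity}

For convex polygons, the porism itself forces the oval to be analytic. The proof is a nonlinear version of Abel's method of eliminating unknown functions by differentiation.

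\begin{prop}\label{p5}
Let $k=1$. If $R(\bc,t)$ does not depend on $t$ for all $\bc$ in a nonempty open set $\Omega$, then $h$ is analytic.
\end{prop}
{\tt Proof.} On $\Omega\times\re$, with coordinates $(\bc,t)$, consider the smooth functions $R=R(\bc)$ and $t_j=T^{j-1}(t)$, and the vertices $\bx_j=\ell_{t_j}\cap\ell_{t_{j+1}}$. We first show that the forms $dt_1,\dots,dt_n$ are pairwise non-proportional at every point.

Let $K_j,L_j$ be the coefficients in~(\ref{var}) at $\bx_j$. Put $P_1=1$, $P_{j+1}=P_j/K_j$, and $w_j=P_{j+1}L_j>0$. Then
$$
P_{j+1}\,dt_{j+1}=P_j\,dt_j+w_j\,\varphi(\bx_j).
$$
Since $T^n(t)=t+2\pi$, we have $P_{n+1}=1$ and $dt_{n+1}=dt_1$. So $\sum w_j\varphi(\bx_j)=0$. As $\varphi$ is affine in $\bx$, it vanishes at the center of mass $\bar\bx$ of the vertices with weights $w_j$. Therefore
\begin{equation}\label{forms}
R\,dR=-\langle\bar\bx-\bc,d\bc\rangle,\qquad P_j\,dt_j=dt+\langle\bq_j,d\bc\rangle,\qquad \bq_j=\sum_{i<j}w_i(\bx_i-\bar\bx).
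\end{equation}
Suppose $\bq_j=\bq_l$ for some $j<l\le n$. Then $\bar\bx$ is the center of mass of $\bx_j,\dots,\bx_{l-1}$, and hence also of the remaining vertices. This is impossible, because in a convex polygon these two groups have disjoint convex hulls. So the $\bq_j$ are distinct, as required.

Fix a base point $(\bc_0,t_0)\in\Omega\times\re$, and put
$$
Z_r=\Bigl(\bc,\,R,\,\bigl(t_j,h(t_j),\dot h(t_j),\dots,h^{(r)}(t_j)\bigr)_{j=1}^n\Bigr).
$$
Say that a function defined near the base point has {\em order $r$} if it is an analytic function of $Z_r$. By~(\ref{forms}), the partial derivatives of $R$ and of the $t_j$ have order $1$. So if $f$ has order $r\ge1$, its derivative along a constant vector $\bv\in\re^3$ equals
$$
\sum_j\frac{\partial f}{\partial h^{(r)}(t_j)}\;dt_j(\bv)\;h^{(r+1)}(t_j)+(\mbox{a function of order } r).
$$

The left-hand side of~(\ref{ceva}) has order $1$ and vanishes identically. The vertices do not involve $\dot h$, so its partial derivative in the variable $\dot h(t_j)$ is
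$$
M_j=-\frac1{a(\bx_j)}-\frac1{b(\bx_{j-1})}\ne0 .
$$
Differentiating~(\ref{ceva}) along $\bv_1,\dots,\bv_{n-1}$, we obtain by induction
\begin{equation}\label{top}
\sum_{j=1}^nM_j\,dt_j(\bv_1)\cdots dt_j(\bv_{n-1})\,h^{(n)}(t_j)=(\mbox{a function of order } n-1).
\end{equation}
Given $l$, choose for each $j\ne l$ a vector that, at the base point, is annihilated by $dt_j$ but not by $dt_l$. Use these $n-1$ vectors in~(\ref{top}). For $l=1,\dots,n$ this gives a linear system for the values $h^{(n)}(t_j)$. Its matrix has order $1$, and is diagonal and invertible at the base point. Hence each $h^{(n)}(t_j)$ has order $n-1$.

It follows that, on the line $\bc=\bc_0$, the vector $Z_{n-1}$ satisfies an ordinary differential equation $\dot Z=\Psi(Z)$ with analytic $\Psi$. So it is analytic in $t$ near $t_0$. One of its components is $h(t)$, and $t_0$ is arbitrary.
\qed

{\tt Proof of Theorem~\ref{th3}.} Let the given polygon wind $k$ times around $\alpha$ and have a side on $\ell_{t_0}$. Let $\bc_0$ be the center of its circle. For $\bc$ near $\bc_0$, the circle with center $\bc$ and radius $R(\bc,t_0)$ belongs to $\cU$ and carries a Poncelet $n$-gon. By the porism, $R(\bc,t)=R(\bc,t_0)$ for all $t$.

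If the polygon is convex, then $k=1$, and $\alpha$ is analytic by Proposition~\ref{p5}. So in both cases $\partial_tR$ is an analytic function on $\re^3$ that vanishes on an open set. It vanishes identically, and Proposition~\ref{p4} completes the proof.
\qed

{\tt Proof of Corollary~\ref{c1}.} For $k=1$, the circle with center $\bc$ and radius $R(\bc,t)$ carries a convex $n$-gon, so the first claim follows from Theorem~\ref{th3}. For the second, recall that $\partial_RT>0$. Hence the rotation number, a continuous function of $R$, is strictly increasing wherever it is irrational~\cite[Section 11.1]{KH}. So every nonempty open set of circles contains one with a rational rotation number. This circle carries a Poncelet polygon, and Theorem~\ref{th3} applies.
\qed

\begin{thebibliography}{99}

\bibitem{AT}
M.Arnold and S.Tabachnikov,
\newblock {\em Remarks on Joachimsthal integral and Poritsky property},
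\newblock arXiv:2009.04988.

\bibitem{A}
E.A.Avksentyev,
\newblock {\em An invariant measure for multidimensional Poncelet-type theorems} (in Russian),
\newblock abstracts of the conference ``Lomonosov 2015'', Moscow State University.

\bibitem{AP}
E.A.Avksentyev and V.Yu.Protasov,
\newblock {\em Universal measure for Poncelet-type theorems},
\newblock arXiv:1610.00276.

\bibitem{BB}
W.Barth and Th.Bauer,
\newblock {\em Poncelet theorems},
\newblock Expo. Math., 14 (1996), 125--144.

\bibitem{CGM}
A.Cima, A.Gasull and V.Ma\~nosa,
\newblock {\em On Poncelet's maps},
\newblock arXiv:0812.2588.

\bibitem{C}
J.L.Coolidge,
\newblock {\em A treatise on the circle and the sphere},
\newblock Clarendon Press, Oxford, 1916.

\bibitem{E}
A.Emch,
\newblock {\em An application of elliptic functions to Peaucellier's link-work (inversor)},
\newblock Ann. Math. (2), 2 (1901), 60--63.

\bibitem{G}
A.Glutsyuk,
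\newblock {\em On curves with Poritsky property},
\newblock arXiv:1901.01881.

\bibitem{HW}
N.Hungerb\"uhler and M.Wasem,
\newblock {\em Poncelet curves},
\newblock arXiv:2502.04017.

\bibitem{HMPS}
M.Hunziker, A.Mart\'inez-Finkelshtein, T.Poe and B.Simanek,
\newblock {\em Poncelet--Darboux, Kippenhahn, and Szeg\H{o}: interactions between projective geometry, matrices and orthogonal polynomials},
\newblock arXiv:2101.12165.

\bibitem{KH}
A.Katok and B.Hasselblatt,
\newblock {\em Introduction to the modern theory of dynamical systems},
\newblock Cambridge Univ. Press, 1995.

\bibitem{N}
F.Nilov,
\newblock {\em Families of conics and circles with double tangencies},
\newblock as cited in~\cite{AP}.

\bibitem{Pons}
J.V.Poncelet,
\newblock {\em Trait\'e des propri\'et\'es projectives des figures},
\newblock Paris, 1822.

\bibitem{P}
V.Yu.Protasov,
\newblock {\em Generalized closing theorems},
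\newblock Elem. Math., 66 (2011), no 3, 98--117.

\bibitem{T}
S.Tabachnikov,
\newblock {\em Remarks on rigidity properties of conics},
\newblock arXiv:2110.08909.

\end{thebibliography}
\end{document}
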